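\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\p}{\partial}
\newcommand{\wh}{\widehat}
\newcommand{\ti}{\tilde}
\newcommand{\ls}{\lesssim}

\begin{document}

\title[The sharp range for a bilinear oscillatory integral]{The sharp range for a bilinear oscillatory integral along parabolas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the bilinear integral along a parabola with kernel $e^{i|t|^{-\beta}}|t|^{-1-\alpha}$, where $\alpha\ge0$ and $\beta>0$, maps $L^\infty\times L^2$ to $L^2$ if and only if $\beta\ge4\alpha+1$. We also find the critical value of $\alpha$ for a large set of other exponents.
\end{abstract}

\maketitle

\section{Introduction}

A rapidly oscillating kernel can define a bounded operator even when it is more singular than $1/|t|$. For integrals along curves the model result is due to Zielinski \cite{Z}: the operator
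$$
f\mapsto\int_0^1 f(x_1-t,x_2-t^2)\,e^{it^{-\beta}}\frac{dt}{t^{1+\alpha}}
$$
is bounded on $L^2(\mathbb R^2)$ exactly when $\beta\ge3\alpha$. Other curves are treated in \cite{C,LL}. We look for the corresponding threshold for the bilinear operator
\begin{equation}\label{defT}
T_{\alpha,\beta}(f,g)(x)=\int_{-1}^1 f(x-t)\,g(x-t^2)\,e^{i|t|^{-\beta}}\frac{dt}{|t|^{1+\alpha}},\qquad \alpha\ge0,\ \beta>0 .
\end{equation}
For Schwartz functions the integral is the limit of its smooth truncations, which exists by repeated integration by parts. Boundedness refers to the inequality for such functions.

Fan and Li \cite{FL} proved that $T_{0,\beta}$ maps $L^\infty\times L^2$ to $L^2$ for $\beta>1$. They remarked, without giving a range, that their method allows $\alpha>0$. They left open the best lower bound for $\beta$ and suggested that it is $0$. G.~Li and J.~Li \cite{LiLi} later obtained $L^p\times L^q\to L^r$ bounds for the odd kernel $e^{i|t|^{-\beta}}/t$ with any $\beta>0$. Recently Zeng and Fan \cite{ZF} proved variational estimates for multilinear versions of $T_{0,\beta}$. In particular, $T_{0,\beta}$ maps $L^p\times L^q$ to $L^r$ for all $\beta>0$, $1<p,q<\infty$ and $1/r=1/p+1/q$. Their single-scale estimate decays at a small, non-sharp rate, so it also allows small $\alpha>0$ for these exponents.

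Our main result settles the problem for the exponents of \cite{FL}, including the critical case.

\begin{theorem}\label{thm1}
Let $\alpha\ge0$ and $\beta>0$. The inequality
$$\|T_{\alpha,\beta}(f,g)\|_2\le C\|f\|_\infty\|g\|_2$$
holds if and only if $\beta\ge4\alpha+1$.
\end{theorem}

Thus the best lower bound for $\beta$ in \cite{FL} is $1$, not $0$, and it is attained. The method also applies to other exponents.

\begin{theorem}\label{thm2}
Let $1<p,q\le\infty$, $1/r=1/p+1/q$ and $1\le r<\infty$. Put $\beta_1=\min\{\beta,1\}$ and
$$
\nu=\min\Big\{\frac12,\frac1{p'},\frac1{q'},\frac1r\Big\},\qquad
\alpha_*=\min\Big\{\frac{\beta\nu}2,\ \frac{(\beta-\beta_1)\nu}2+\frac{\beta_1}p\Big\}.
$$
Then $T_{\alpha,\beta}:L^p\times L^q\to L^r$ is bounded if $\alpha<\alpha_*$. It is unbounded if $\alpha>\alpha_*$, except possibly when both $\nu<1/2$ and $2<p<2/\nu$.
\end{theorem}

So $\alpha_*$ is the exact threshold when $p,q,r'\ge2$, when $p\le2$, and when $p=\infty$. For $L^2\times L^2\to L^1$ it equals $\beta/4$.

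\begin{theorem}\label{thm3}
Let $1<q<\infty$. Then $T_{0,\beta}$ maps $L^\infty\times L^q$ to $L^q$ if and only if $\beta\ge1$.
\end{theorem}

Together with \cite{ZF}, these theorems complete the picture for the operator of Fan and Li: for $1<p,q\le\infty$ and $1/r=1/p+1/q>0$, it is bounded if and only if $p<\infty$ or $\beta\ge1$. Our counterexample uses only $t>0$, so for $\beta<1$ the value $p=\infty$ must be excluded for the odd kernel too.

The idea of applying $TT^*$ to a tri-linear form, followed by the estimates of H\"ormander \cite{H} and Phong and Stein \cite{PS}, comes from \cite{FL,Li}. Gressman and Xiao \cite{GX} found that it gives the decay exponent $1/4$ for non-degenerate forms of convolution type, on products of $L^{p_i}$ with $2\le p_i<4$ and $\sum1/p_i=5/4$. Our phase is degenerate along a curve of frequencies, and Theorem \ref{thm1} allows no logarithmic loss. We first choose coordinates in which the phase and its degenerate frequency are explicit. For Theorem \ref{thm1} we then use the oscillation only between separated intervals of $t$, and treat neighboring intervals by induction on their length, in the spirit of Bourgain and Guth \cite{BG}. All the sums are controlled by the Cotlar--Stein lemma.

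We do not decide the case $\alpha=\alpha_*$ beyond Theorems \ref{thm1} and \ref{thm3}, and the following also remains open.

\medskip\noindent
{\bf Question 1.} What is the critical value of $\alpha$ in the exceptional range of Theorem \ref{thm2}, and what is it for $r<1$?

\section{A Reduction}

Write $\phi(t)=|t|^{-\beta}$ and $\wh f(\xi)=\int f(x)e^{-ix\xi}dx$. The spectrum of $f$ is the support of $\wh f$. Implicit constants may depend on $\alpha$, $\beta$ and the exponents. Fix a smooth even function $\Theta$, non-increasing on $[0,\infty)$, equal to $1$ on $[-1/2,1/2]$ and supported in $[-1,1]$. Let $\rho(t)=\Theta(t/2)-\Theta(t)$ for $t>0$, and $\rho(t)=0$ otherwise.

The letters $a,b$ denote sufficiently small positive numbers, and $I_a=[a/2,2a]$. An \emph{$\ell$-bump on $J$} is a smooth function $A$, supported in a closed interval $J$ of length at most $\ell$, with $|A^{(k)}|\le\ell^{-k}$ for $0\le k\le3$. If $J\subset I_a$, we always take $\ell\le2a$. Define
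\begin{align*}
U_A(f,g)(x)&=\int f(x-t)\,g(x-t^2)\,e^{i\phi(t)}A(t)\,dt,\\
V_A(f,h)(x)&=\int f(x-t+t^2)\,h(x+t^2)\,e^{i\phi(t)}A(t)\,dt .
\end{align*}
Then $\int U_A(f,g)h=\int V_A(f,h)g$. By Minkowski's inequality, both operators have norm at most $\ell$ from $L^p\times L^q$ to $L^r$ whenever $1/p+1/q=1/r\le1$. We call this the trivial bound.

For $a=2^{-j}$ let
$$
A_j(t)=(t/a)^{-1-\alpha}\rho(t/a),\qquad T_j=a^{-1-\alpha}U_{A_j}.
$$
Fix a large $j_0$. The operator \eqref{defT} is the sum of $\sum_{j\ge j_0}T_j$, its analogue for $t<0$, and an operator with a bounded kernel. The last is bounded by Minkowski's inequality. We write the proof for $t>0$. For $t<0$ the identities below are unchanged, and the only difference is that the monotone functions of Lemma \ref{lemE} run in the opposite direction. By Fatou's lemma, the positive assertions of Theorems \ref{thm1}--\ref{thm3} follow from the next theorem.

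\begin{theorem}\label{thm4}
{\rm(i)} If $\beta\ge4\alpha+1$, all finite sums of distinct $T_j$, $j\ge j_0$, are uniformly bounded from $L^\infty\times L^2$ to $L^2$.

{\rm(ii)} For the exponents of Theorem \ref{thm2}, $\|T_j(f,g)\|_r\ls j^22^{-j(\alpha_*-\alpha)}\|f\|_p\|g\|_q$.

{\rm(iii)} If $\alpha=0$ and $\beta=1$, the sums in {\rm(i)} are uniformly bounded from $L^\infty\times L^q$ to $L^q$ for $1<q<\infty$.
\end{theorem}

The negative assertions are proved in Section \ref{nec}. We shall use the Cotlar--Stein lemma \cite[Ch.~VII]{St} in the form
$$
\Big\|\sum_iS_i\Big\|\le\sup_i\sum_k\max\big\{\|S_i^*S_k\|,\|S_iS_k^*\|\big\}^{1/2}.
$$

\section{A Decomposition}

Once $t$ and the frequency of $g$ are localized, only one interval of frequencies of $f$ matters.

\begin{lemma}\label{lemres}
Let $A$ be an $\ell$-bump on $J\subset I_a$, and let $t_0\in J$. Let $P$ be a Fourier multiplier whose symbol is an $|\Omega|$-bump on an interval $\Omega\ni\eta_0$. Put
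$$
\xi_0=\phi'(t_0)-2t_0\eta_0,\qquad W=\ell(a^{-\beta-2}+|\eta_0|)+a|\Omega|.
$$
Let $\ti f$ be obtained from $f$ by the multiplier $\Theta((\xi-\xi_0)/(CW))$, with $C$ large. Then, for $1/p+1/q=1/r\le1$,
$$
\|U_A(f-\ti f,Pg)\|_r\ls W^{-1}\|f\|_p\|g\|_q .
$$
The same holds with any larger value of $W$.
\end{lemma}

\begin{proof}
By the trivial bound we may assume $W\ell\ge1$. After translating the inputs, the bilinear symbol of $U_A$ becomes $\int e^{i\Phi}A\,dt$, where
$$\Phi=\phi(t)-\xi(t-t_0)-\eta(t^2-t_0^2).$$
For $t\in J$ and $\eta\in\Omega$ we have $|\Phi'+\xi-\xi_0|\ls W$, and $|\Phi^{(n)}|\ls W\ell^{1-n}$ for $2\le n\le4$. Restrict smoothly to $|\xi-\xi_0|\sim2^kCW$, $k\ge0$, and rescale this set and $\Omega$ to unit size. Each derivative in the rescaled variables costs $O(2^kW\ell)$, and each integration by parts in $t$ gains the same factor. After three integrations by parts, the localized symbol has $C^2$ norm $O(2^{-k}W^{-1})$. This bounds the $L^1(\mathbb R^2)$ norm of its inverse Fourier transform, hence the norm of the bilinear operator. Now sum in $k$.
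\end{proof}

Let $a=2^{-j}$ and $\kappa_j=C_0a^{-\beta-2}$, where the large constant $C_0$ is fixed after Lemma \ref{lemE}. Let $P_{j,0}$ have symbol $\Theta(\eta/\kappa_j)$. For $m\ge1$ let $P_{j,m}$ have symbol $\Theta(2^{-m}\eta/\kappa_j)-\Theta(2^{1-m}\eta/\kappa_j)$. Apply Lemma \ref{lemres} with $P=P_{j,m}$ and $\eta_0=0$. We obtain functions $f_{j,m}$ with $\|f_{j,m}\|_p\ls\|f\|_p$ and spectrum in $|\xi|\ls a2^m\kappa_j$, such that
\begin{equation}\label{dec}
\Big\|T_j(f,g)-\sum_{m\ge0}S_{j,m}g\Big\|_r\ls a^{\beta-\alpha}\|f\|_p\|g\|_q,\qquad S_{j,m}g=T_j(f_{j,m},P_{j,m}g).
\end{equation}
These errors are summable in $j$ when $\alpha<\beta$. The operators $S_{j,m}$ with $m\ge1$ will be non-degenerate and orthogonal in $j$. Neither property holds for $S_{j,0}$, which is the main case.

\section{The Basic Oscillatory Integral}\label{basic}

Let $R$ stand for $U$ or $V$, so that
$$R_A(f,g)(x)=\int f(x-\gamma_1(t))\,g(x-\gamma_2(t))\,e^{i\phi(t)}A(t)\,dt$$
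with $(\gamma_1,\gamma_2)=(t,t^2)$ or $(t-t^2,-t^2)$. Let $A_1$ be an $\ell_1$-bump on $J_1\subset I_a$ and $A_2$ an $\ell_2$-bump on $J_2\subset I_b$, where $b\le a$ and $\ell_2\le\ell_1$. We estimate
$$
\mathcal I=\big\langle R_{A_1}(f_1,g_1),R_{A_2}(f_2,g_2)\big\rangle,
$$
which is an integral over $x\in\mathbb R$, $t\in J_1$ and $u\in J_2$.

\subsection{The phase function}
Off the diagonal $t=u$ we use the coordinates
$$
s=\gamma_1(t)-\gamma_1(u),\qquad v=\gamma_2(t)-\gamma_2(u).
$$
They are a unimodular linear image of $(t-u,t^2-u^2)$. So the change of variables is injective with Jacobian $2|t-u|$, and $|s|\sim|t-u|$, $|v|\ls a|s|$. With $Z=u\p_t+t\p_u$ and $X=\gamma_1'(u)\p_t+\gamma_1'(t)\p_u$ we have
$$
\p_s=-\frac{Z}{t-u},\qquad \p_v=\pm\frac{X}{2(t-u)},
$$
where the upper sign is for $U$. Along a level curve of $s$ or of $v$, the variables $t$ and $u$ increase together. Hence such a curve meets $J_1\times J_2$ in a single arc.

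For $w\in\mathbb R$ define
$$
\Psi=\phi(t)-\phi(u)-w\big(\gamma_1(u)-\gamma_2(u)\big),\qquad\theta=\p_v\Psi,
$$
and put
$$
D=\frac{\phi'(t)-\phi'(u)}{2(t-u)},\qquad\omega=\frac w{2(t-u)},\qquad e_0=1-2t-2u .
$$
Since $Z\omega=\omega$, direct differentiation gives, for $U$,
$$
\theta=D-(1-2u)\omega,\qquad Z\theta=ZD-e_0\omega,
$$
and for $V$,
$$
\theta=-\phi'(t)-(1-2t)(D-\omega),\qquad Z\theta=e_0\omega-(1-2t)ZD-u(\phi''(t)-2D).
$$
Eliminating $\omega$, we find
\begin{equation}\label{hess}
\p_s\theta=-(1+O(a))\,\frac{\theta-E_R(t,u)}{t-u},
\end{equation}
where the factor $1+O(a)$ is $e_0/(1-2u)$ or $e_0/(1-2t)$, and
\begin{align*}
E_U&=D-\frac{1-2u}{e_0}ZD,\\
-E_V&=\phi'(t)+(1-2t)\Big(D-\frac{(1-2t)ZD+u(\phi''(t)-2D)}{e_0}\Big).
\end{align*}
These two functions are smooth across the diagonal and do not depend on $w$. There $2D=\phi''$, so that
\begin{equation}\label{diag}
\begin{gathered}
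\eta_*(t):=E_U(t,t)=\frac{\phi''(t)}2-\frac{t(1-2t)}{2(1-4t)}\phi'''(t),\\
-E_V(t,t)=\phi'(t)+(1-2t)\eta_*(t).
\end{gathered}
\end{equation}

\begin{lemma}\label{lemE}
On $I_a\times I_b$, both $E_U$ and $-E_V$ are positive and comparable to $b^{-\beta-2}$. On $I_a\times I_a$, their partial derivatives in $t$ and in $u$ are negative and comparable in size to $a^{-\beta-3}$. Moreover, on $I_a\times I_b$ and for $k=1,2$,
\begin{equation}\label{upper}
|\p_v^k\theta|+|s|\,|\p_v^k\p_s\theta|\ls|s|^{-k}\big(b^{-\beta-2-k}+|\theta|\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $t_\mu=\mu t+(1-\mu)u$, which is comparable to $\mu a+b$ for $0\le\mu\le1$. Since $D=\frac12\int_0^1\phi''(t_\mu)d\mu$, we have $|\nabla^kD|\ls a^{-1}b^{-\beta-1-k}$ for $k\ge0$. Therefore $E_U$ and $-E_V$ differ from $E_0=D-ZD$ by functions of size $O(ab^{-\beta-2})$ with gradient $O(ab^{-\beta-3})$. Now
$$
E_0=\frac12\int_0^1\big[\phi''(t_\mu)-(\mu u+(1-\mu)t)\phi'''(t_\mu)\big]d\mu .
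$$
Both terms in the integrand are positive, and the range $\mu\le b/(2a)$ contributes $\gtrsim b^{-\beta-2}$. So $E_0\sim b^{-\beta-2}$. Differentiating and using
$$\int_0^1(2\mu-1)\phi'''(t_\mu)d\mu=(t-u)\int_0^1\mu(1-\mu)\phi''''(t_\mu)d\mu,$$
we get $\p_tE_0=-\frac u2\int_0^1\mu\,\phi''''(t_\mu)d\mu$. As $E_0$ is symmetric and $a$ is small, the first two assertions follow.

For the last, write $\theta=\theta_0+\omega\theta_1$, where $\theta_1$ is $2u-1$ or $1-2t$, and $|\nabla^k\theta_0|\ls a^{-1}b^{-\beta-1-k}$. Then $|\omega|\ls b^{-\beta-2}+|\theta|$. The function $1/(t-u)$ is an eigenfunction of both $X$ and $Z$, and the coefficients of $Z$ are $O(a)$. Hence
$$|X^k\theta|+|X^kZ\theta|\ls b^{-\beta-2-k}+|\omega|\qquad(k=0,1,2),$$
which gives \eqref{upper}.
\end{proof}

We now fix $C_0$ so that $|E_U|,|E_V|\le\kappa_j/100$ on $I_a\times I_a$.

\subsection{Some lemmata}
Call $(\eta_0,\kappa)$ \emph{admissible for $R$} on $J_1\times J_2$ if
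\begin{equation}\label{adm}
|E_R-\eta_0|\ge20\kappa\ \text{ on }J_1\times J_2,\qquad \ell_2\big(b^{-\beta-3}+|\eta_0|\big)\ls\kappa .
\end{equation}
Let $\mathcal I_\tau$ be the part of $\mathcal I$ where $\tau\le|s|<2\tau$.

\begin{lemma}\label{lemkey}
Suppose that $(\eta_0,\kappa)$ is admissible and that $g_1$ has spectrum in $|\eta-\eta_0|\le2\kappa$. Then, with $L=a\tau+\kappa^{-1}$,
$$
|\mathcal I_\tau|\ls(\kappa\tau)^{-1/2}\|f_1\|_2\|f_2\|_2\Big(\iint\frac{|g_1(z-v)g_2(z)|^2}{(1+|v|/L)^2}\,dz\,dv\Big)^{1/2}.
$$
\end{lemma}

\begin{proof}
We treat $s>0$; the other half is identical. Let $\chi(v)=\sin(cv/L)/(cv/L)$, with $c\le1$ so small that $\chi\ge1/2$ on the domain of integration. Put
$$
F_s(y)=f_1(y-s)\overline{f_2(y)},\qquad G_v(z)=\chi(v)g_1(z-v)\overline{g_2(z)} .
$$
Plancherel's theorem in $x$ gives
$$
\mathcal I_\tau=\frac1{2\pi\tau}\int\!\Big(\iint\wh{F_s}(w)\,\wh{G_v}(-w)\,e^{i\Psi}B\,ds\,dv\Big)dw,\qquad
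B=\frac{\tau A_1(t)\overline{A_2(u)}}{2|t-u|\chi(v)}{\bf 1}_{[\tau,2\tau)}(s).
$$
As a function of $v$, $\wh{G_v}(-w)$ is a superposition of $e^{-i\eta v}$ with $|\eta-\eta_0|\le3\kappa$. By Cauchy--Schwarz and Plancherel in $w$, it suffices to prove, for each $w$ and each such superposition $G$, that
\begin{equation}\label{oio}
\Big|\iint F(s)G(v)e^{i\Psi}B\,ds\,dv\Big|\ls(\tau/\kappa)^{1/2}\|F\|_2\|G\|_2 .
\end{equation}

Let $\delta=\tau\ell_2$. For fixed $s$, the function $B$ is supported in a $v$-interval of length $O(\delta)$, and $|\p_v^kB|\ls\delta^{-k}$ for $k\le2$. Since $\ell_2\ls b$, \eqref{upper} and \eqref{adm} give
\begin{equation}\label{upper2}
|\p_v^k\theta|+\tau|\p_v^k\p_s\theta|\ls\delta^{-k}\big(\kappa+|\theta-\eta_0|\big),\qquad k=1,2 .
\end{equation}
Split $B=B_0+B_1$, where $B_0=B\,\Theta((\theta-\eta_0)/(10\kappa))$. By \eqref{upper2}, $B_0$ and $B_1$ satisfy the same derivative bounds as $B$.

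On the support of $B_1$ we have $|\theta-\eta|\gtrsim\kappa+|\theta-\eta_0|$ whenever $|\eta-\eta_0|\le3\kappa$. One integration by parts gives $|\int e^{i(\Psi-\eta v)}B_1dv|\ls\kappa^{-1}$. As a kernel in $(s,\eta)$, this has Hilbert--Schmidt norm $O(\kappa^{-1}(\tau\kappa)^{1/2})$, which proves \eqref{oio} for $B_1$.

For $B_0$ we follow the $TT^*$ argument of \cite{H,PS}. By \eqref{hess} and \eqref{adm}, wherever $|\theta-\eta_0|\le10\kappa$, the derivative $\p_s\theta$ has one fixed sign and size $\gtrsim\kappa/\tau$. Thus, for fixed $v$, the function $\theta(\cdot,v)$ cannot return to the window $|\theta-\eta_0|\le10\kappa$ after leaving it. If $(s_1,v)$ and $(s_2,v)$ lie in the support of $B_0$, then $\theta$ stays in the window between them. Consequently $\Xi(v)=\Psi(s_1,v)-\Psi(s_2,v)$ satisfies
$$
|\Xi'|\gtrsim\frac\kappa\tau|s_1-s_2|,\qquad|\Xi^{(k+1)}|\ls\delta^{-k}\frac\kappa\tau|s_1-s_2|\quad(k=1,2).
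$$
Two integrations by parts yield
$$
\Big|\int e^{i\Xi}B_0(s_1,v)\overline{B_0(s_2,v)}\,dv\Big|\ls\delta\big(1+\delta\kappa|s_1-s_2|/\tau\big)^{-2}.
$$
The integral of the right side in $s_1$ or $s_2$ is $O(\tau/\kappa)$. Schur's test completes the proof of \eqref{oio}.
\end{proof}

\begin{lemma}\label{lemloc}
Suppose that $(\eta_0,\kappa)$ is admissible and that $g_1$ has spectrum in $|\eta-\eta_0|\le\kappa$.

{\rm(a)} If $\operatorname{dist}(J_1,J_2)\ge\ell_1/10$, then
$$
|\mathcal I|\ls\Big(\frac{\ell_2+a\ell_1}\kappa\Big)^{1/2}\|f_1\|_\infty\|f_2\|_\infty\|g_1\|_2\|g_2\|_2 .
$$

{\rm(b)} If $a=b$, $J_1=J_2$ and $\ell_1=\ell_2=\ell$, then for $(p,q)=(4,4)$ and $(p,q)=(2,\infty)$,
$$
\|R_{A_1}(f_1,g_1)\|_2\ls(a\ell/\kappa)^{1/4}\log(2+\kappa)\,\|f_1\|_p\|g_1\|_q .
$$
\end{lemma}

\begin{proof}
Given $L_0\ge\kappa^{-1}$, take a smooth partition of unity $\psi_n(x)=\psi(x/L_0-n)$ with $\psi$ compactly supported. Write $\psi_n=\psi_n^\flat+\psi_n^\sharp$, where $\wh{\psi_n^\flat}=\Theta(\cdot/\kappa)\wh{\psi_n}$. Then
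\begin{equation}\label{tails}
|\psi_n^\flat|+\kappa L_0|\psi_n^\sharp|\ls w_n^2,\qquad w_n(x)=(1+|x/L_0-n|)^{-1},
\end{equation}
and Lemma \ref{lemkey} applies to $\psi_n^\flat g_1$.

(a) Take $L_0=\ell_2+a\ell_1$, and let $\|f_i\|_\infty=1$. If $\kappa L_0<1$, the trivial bound $\ell_1\ell_2\le L_0$ suffices. Otherwise write $g_1=\sum\psi_ng_1$. The function $R_{A_1}(f_1,\psi_ng_1)$ is supported in an interval of length $O(L_0)$. In the $n$-th term of $\mathcal I$ we may therefore restrict $f_1$ to an interval of length $O(\ell_1)$, and $f_2,g_2$ to intervals of length $O(L_0)$. The restrictions $g_{2,n}$ of $g_2$ have boundedly overlapping supports.

Having done this, split $\psi_n$. Apply Lemma \ref{lemkey} to $\psi_n^\flat g_1$, summing over dyadic $\tau\gtrsim\ell_1$, and apply the trivial bound to $\psi_n^\sharp g_1$. The $n$-th term is at most a constant times
$$
\Big(\frac{(\ell_1L_0)^{1/2}}{(\kappa\ell_1)^{1/2}}+\frac{\ell_1\ell_2}{\kappa L_0}\Big)\|w_ng_1\|_2\|g_{2,n}\|_2\ls(L_0/\kappa)^{1/2}\|w_ng_1\|_2\|g_{2,n}\|_2 .
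$$
Summing by Cauchy--Schwarz gives (a).

(b) By the trivial bound we may assume $\kappa\ell^3\ge a$. In particular $\kappa\ell\ge1$. Take $L_0=\ell$. The functions $R_{A_1}(f_1,\psi_ng_1)$ have boundedly overlapping supports. They involve only restrictions $f_{1,n}$ of $f_1$ to boundedly overlapping intervals of length $O(\ell)$. Put $N_n=\|f_{1,n}\|_p\|w_ng_1\|_q$. By H\"older's inequality,
$$
\sum_nN_n^2\ls\|f_1\|_p^2\|g_1\|_q^2,\qquad\|f_{1,n}\|_2\|\psi_n^\flat g_1\|_4\ls\ell^{1/4}N_n .
$$
The trivial bound gives $\|R_{A_1}(f_{1,n},\psi_n^\sharp g_1)\|_2\ls\kappa^{-1}N_n\ls(a\ell/\kappa)^{1/4}N_n$.

Now expand $\|R_{A_1}(f_{1,n},\psi_n^\flat g_1)\|_2^2$. For $\tau\ge(a\kappa)^{-1}$ we have $L\sim a\tau$, so Lemma \ref{lemkey} gives
$$|\mathcal I_\tau|\ls(a/\kappa)^{1/2}\|f_{1,n}\|_2^2\|\psi_n^\flat g_1\|_4^2\ls(a\ell/\kappa)^{1/2}N_n^2.$$
There are $O(\log(2+\kappa))$ such dyadic $\tau$. The region $|s|<(a\kappa)^{-1}$ contributes $O(\ell(a\kappa)^{-1}N_n^2)$. This is also $O((a\ell/\kappa)^{1/2}N_n^2)$, because $\kappa a^3\gtrsim\kappa\ell^3\gtrsim\ell$. Summing in $n$ proves (b).
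\end{proof}

\section{The Non-degenerate Case}\label{nondeg}

Consider linear operators $S_ig=U_{A_i}(f_i,P_ig)$, $i=1,2$. Here $A_1,A_2$ are as in Section \ref{basic}, and $P_i$ is convolution with a kernel of $L^1$ norm $O(1)$. Let $\Omega$ be the support of the symbol of $P_1$. We call $S_1$ \emph{$\kappa$-non-degenerate} on $J_1\times J_2$ if there are $\eta_0,\zeta_0$ such that
\begin{itemize}
\item $\Omega$ lies within $\kappa/2$ of $\eta_0$, and $\Omega+\operatorname{supp}\wh{f_1}$ lies within $\kappa/2$ of $\zeta_0$;
\item on $J_1\times J_2$, the pair $(\eta_0,\kappa)$ is admissible for $U$, and $(-\zeta_0,\kappa)$ is admissible for $V$.
\end{itemize}
In this section and the next, $\|f\|_\infty$ and $\|f_i\|_\infty$ are $O(1)$, and operator norms are taken on $L^2$.

\begin{lemma}\label{lemorth}
If $S_1$ is $\kappa$-non-degenerate on $J_1\times J_2$ and $\operatorname{dist}(J_1,J_2)\ge\ell_1/10$, then
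$$
\|S_2^*S_1\|+\|S_2S_1^*\|\ls\big((\ell_2+a\ell_1)/\kappa\big)^{1/2}.
$$
\end{lemma}

\begin{proof}
The bound for $S_2^*S_1$ is Lemma \ref{lemloc}(a) for $U$. To bound $\langle S_1^*h_1,S_2^*h_2\rangle$, we may assume that $h_1$ has spectrum within $\kappa/2$ of $\zeta_0$, since this is true of the range of $S_1$. We have $S_i^*h=P_i^*\,\overline{V_{A_i}(f_i,\bar h)}$, so
$$
\langle S_1^*h_1,S_2^*h_2\rangle=\big\langle\overline{V_{A_1}(f_1,\bar h_1)},\,P_1P_2^*\,\overline{V_{A_2}(f_2,\bar h_2)}\big\rangle .
$$
The operator $P_1P_2^*$ is an integral of translations against a measure of bounded mass. Translating $V_{A_2}(f_2,\bar h_2)$ amounts to translating both inputs. Now apply Lemma \ref{lemloc}(a) for $V$.
\end{proof}

\begin{lemma}\label{lemind}
Let $A$ be an $\ell$-bump on $J\subset I_a$. If $S=U_A(f,P\,\cdot)$ is $\kappa$-non-degenerate on $J\times J$, then $\|S\|\ls(\ell/\kappa)^{1/4}$.
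\end{lemma}

\begin{proof}
Keep $f$ and $P$ fixed. For $d\le\ell$, let $n(d)$ be the supremum of $\|U_{A'}(f,P\,\cdot)\|$ over all $d$-bumps $A'$ on subintervals of $J$. Let $K$ be large. A smooth partition of unity splits $A'$ into $O(K)$ pieces, each a bounded multiple of a $(d/K)$-bump. Each of their intervals lies within $d/K$ of only $O(1)$ others. For such neighboring pairs we use the definition of $n(d/K)$. For the other pairs we use Lemma \ref{lemorth}, noting that non-degeneracy passes to subintervals. The Cotlar--Stein lemma gives
$$
n(d)\le Cn(d/K)+CK(d/\kappa)^{1/4},
$$
with $C$ independent of $K$. The quantity $N=\sup_{d\le\ell}n(d)(d/\kappa)^{-1/4}$ is finite, since $n(d)\ls d$. Choose $K$ with $CK^{-1/4}\le1/2$. Then $N\le N/2+CK$, and the lemma follows.
\end{proof}

Let $m\ge1$ and $\kappa=2^m\kappa_j/1000$. Split the symbol of $P_{j,m}$ into $O(1)$ bumps on intervals of length $\kappa/2$. Take $\eta_0=\zeta_0$ to be the center of such an interval. By the choice of $C_0$, and because $f_{j,m}$ has spectrum in $|\xi|\ls a\kappa$, each resulting piece of $U_{A_j}(f_{j,m},P_{j,m}\,\cdot)$ is $\kappa$-non-degenerate on $I_a\times I_a$. If $\beta\ge4\alpha+1$, Lemma \ref{lemind} gives
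$$
\|S_{j,m}\|\ls a^{-1-\alpha}(a/\kappa)^{1/4}\sim2^{-m/4}a^{(\beta-1)/4-\alpha}\le2^{-m/4}.
$$
Both the input and the output frequencies of $S_{j,m}$ have size comparable to $2^m\kappa_j$. By Plancherel's theorem, every finite sum in $j$ satisfies
\begin{equation}\label{high}
\Big\|\sum_jS_{j,m}\Big\|\ls2^{-m/4},\qquad m\ge1 .
\end{equation}

\section{Case $S_{j,0}$}

\subsection{A single scale}
Put $\La=a^{-\beta-3}$ and $d_0=\La^{-1/4}$.

\begin{lemma}\label{lemsingle}
Let $\beta\ge1$ and $a=2^{-j}$. If $g$ has spectrum in $[-\kappa_j,\kappa_j]$, then
$$\|U_{A_j}(f,g)\|_2\ls d_0\|f\|_\infty\|g\|_2.$$
\end{lemma}

\begin{proof}
Let $M(\ell)$ be the best constant in $\|U_A(f,g)\|_2\le M(\ell)\|f\|_\infty\|g\|_2$, for such $g$ and all $\ell$-bumps $A$ on subintervals of $I_a$. We claim that
\begin{equation}\label{rec}
M(\ell)\ls M(a^{1/2}\ell)+d_0,\qquad d_0\le\ell\le2a .
\end{equation}
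Starting from $\ell=2a$, a number of iterations depending only on $\beta$ reaches $\ell\le d_0$, where the trivial bound applies. So the lemma follows from \eqref{rec}.

Let $A$ be an $\ell$-bump on $J$, and put $W=a\La\ell$. Split $[-\kappa_j,\kappa_j]$ into $O(1/\ell)$ intervals of length $W$, and split $g$ accordingly into orthogonal pieces $g_n$. Consider one interval, with center $\eta_0$. Let $P$ have symbol $\Theta((\eta-\eta_0)/W)$, so that $Pg_n=g_n$. Let $t_*$ minimize $|\eta_*(t)-\eta_0|$ over $J$, and put
$$\zeta_0=\phi'(t_*)+(1-2t_*)\eta_0.$$
Lemma \ref{lemres} with $t_0=t_*$ replaces $f$ by a bounded function $\ti f_n$ with spectrum within $O(W)$ of $\zeta_0-\eta_0$. Since $d_0\le a$, the total error has norm
$$\ls(W\ell)^{-1}=d_0^4/(a\ell^2)\le d_0.$$
For any fixed $t_1\in J$ we have $\zeta_0=\phi'(t_1)+(1-2t_1)\eta_0+O(W)$. Thus the functions $U_A(\ti f_n,g_n)$ have boundedly overlapping spectra, and it suffices to estimate one of them.

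By \eqref{diag},
$$-E_V(t_*,t_*)-\zeta_0=(1-2t_*)\big(E_U(t_*,t_*)-\eta_0\big).$$
Either both sides vanish, or $t_*$ is an endpoint of $J$ and $|\eta_*(t)-\eta_0|$ increases as $t$ moves into $J$. In both cases the monotonicity in Lemma \ref{lemE} gives
\begin{equation}\label{side}
\min\big\{|E_U(t,u)-\eta_0|,\ |E_V(t,u)+\zeta_0|\big\}\gtrsim\La\big(|t-t_*|+|u-t_*|\big)
\end{equation}
for $t,u\in J$ on the same side of $t_*$.

Let $d_*=a^{1/2}\ell/2$ and write
$$
A(t)=A(t)\,\Theta\Big(\frac{t-t_*}{d_*}\Big)+\sum_\pm\sum_dA(t)\,\rho\Big(\pm\frac{t-t_*}d\Big),
$$
where $d$ runs over $d_*,2d_*,4d_*,\dots$ with $d\le2\ell$. The first term contributes $O(M(a^{1/2}\ell))$.

Fix a sign. The term with index $d$ is a bounded multiple of a $\min\{2d,\ell\}$-bump on $J_d=J\cap\{d/2\le\pm(t-t_*)\le2d\}$. Let $S_d$ be the corresponding operator formed with $\ti f_n$ and $P$. Since $W\ls a^{1/2}\La d$, \eqref{side} shows that $S_d$ is $c\La d$-non-degenerate on $J_d\times J_{d'}$ for all $d'\le d$, with a small constant $c$. Lemma \ref{lemind} gives $\|S_d\|\ls d_0$. For $d'\le d/8$, Lemma \ref{lemorth} gives
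$$
\|S_{d'}^*S_d\|+\|S_{d'}S_d^*\|\ls\Big(\frac{d'+ad}{\La d}\Big)^{1/2}\ls d_0^2\,(d'/d)^{1/2},
$$
because $ad\ls d_*\le d'$. By the Cotlar--Stein lemma, $\|\sum_dS_d\|\ls d_0$. This proves \eqref{rec}.
\end{proof}

\subsection{Proof of Theorem \ref{thm4}(i)}
The hypothesis says that $1+\alpha\le(\beta+3)/4$. So Lemma \ref{lemsingle} gives $\|S_{j,0}\|\ls1$.

Let $a=2^{-j}$ and $b=2^{-k}$, with $k-j$ larger than a suitable constant. The input and output frequencies of $S_{j,0}$ are $O(a^{-\beta-2})$, whereas $|E_U|,|E_V|\sim b^{-\beta-2}$ on $I_a\times I_b$. Hence $U_{A_j}(f_{j,0},P_{j,0}\,\cdot)$ is $cb^{-\beta-2}$-non-degenerate on $I_a\times I_b$, with $\eta_0=\zeta_0=0$. By Lemma \ref{lemorth},
$$
\|S_{k,0}^*S_{j,0}\|+\|S_{k,0}S_{j,0}^*\|\ls(ab)^{-(\beta+3)/4}\big(ab^{\beta+2}\big)^{1/2}=2^{-(k-j)(\beta+1)/4}.
$$
The Cotlar--Stein lemma bounds all finite sums of the $S_{j,0}$. Together with \eqref{dec} and \eqref{high}, this proves (i). \qed

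\section{Other Exponents}

\subsection{Proof of Theorem \ref{thm4}(ii)}
We first show that
\begin{equation}\label{four}
\Big|\int U_{A_j}(f,g)h\Big|\ls j^2a^{1+\beta/4}\|f\|_p\|g\|_q\|h\|_{r'}
\end{equation}
when $(p,q,r')$ is $(4,4,2)$, $(2,\infty,2)$, $(4,2,4)$ or $(2,2,\infty)$.

Suppose that $A$ is an $\ell$-bump on $J$ and that $U_A(f,P\,\cdot)$ is $\kappa$-non-degenerate on $J\times J$. Then $h$ may be replaced by $Qh$, where $Q$ has symbol $\Theta((\zeta+\zeta_0)/\kappa)$. Lemma \ref{lemloc}(b), applied to $U$ for the first two triples and to $V$ for the others, gives
\begin{equation}\label{piece}
\Big|\int U_A(f,Pg)h\Big|\ls(a\ell/\kappa)^{1/4}\log(2+\kappa)\,\|f\|_p\|Pg\|_q\|Qh\|_{r'} .
\end{equation}
For the pieces with $m\ge1$ from Section \ref{nondeg}, the constant is $O((j+m)2^{-m/4}a^{1+\beta/4})$. The errors from Lemma \ref{lemres} total $O(a^{1+\beta})$. So we may assume that $g$ has spectrum in $[-\kappa_j,\kappa_j]$.

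Let $\ell_0\sim a^{1+\beta/4}$ be dyadic. For dyadic $\ell\in[\ell_0,a]$, choose $\ell$-separated points $t_{\ell,n}\in I_a$. Choose also a smooth partition of unity $\psi_{\ell,n}$ on $I_a$ at scale $\ell$, with $\psi_{\ell,n}$ supported within $O(\ell)$ of $t_{\ell,n}$. For a large constant $C_1$ put
$$
\chi_\ell(t,\eta)=\sum_n\psi_{\ell,n}(t)\,\Theta\Big(\frac{\eta-\eta_*(t_{\ell,n})}{C_1\La\ell}\Big).
$$
On $I_a\times[-\kappa_j,\kappa_j]$ we have $1=\chi_a=\chi_{\ell_0}+\sum_{\ell_0\le\ell<a}(\chi_{2\ell}-\chi_\ell)$. Expand $\chi_{2\ell}-\chi_\ell$ using the products $\psi_{\ell,n}\psi_{2\ell,n'}$, and subdivide. For each $n$ we obtain $O(1)$ products of a bump in $t$ at scale $\ell$ near $t_{\ell,n}$ and a bump in $\eta$. The latter is supported in an interval of length $\La\ell/10$ whose center $\eta_0$ satisfies $|\eta_0-\eta_*(t_{\ell,n})|\sim C_1\La\ell$.

Apply Lemma \ref{lemres} to each product, with $W\sim a\La\ell$. For a given $\ell$ the errors total $O((\La\ell^2)^{-1})=O(a^{1+\beta/2})$. By \eqref{diag} and Lemma \ref{lemE}, each remaining operator is $\La\ell$-non-degenerate if $C_1$ is large. Its constant in \eqref{piece} is $O(j(a/\La)^{1/4})=O(ja^{1+\beta/4})$. We treat the terms of $\chi_{\ell_0}$ in the same way, using the trivial bound $O(\ell_0)$ in place of \eqref{piece}.

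It remains to sum in $n$. Let $\xi_*(t)=\phi'(t)-2t\eta_*(t)$. In the $n$-th term, $f$, $g$ and $\bar h$ are smoothly localized in frequency to intervals of lengths $O(a\La\ell)$, $O(\La\ell)$ and $O(\La\ell)$. These intervals lie around the values at $t_{\ell,n}$ of $\xi_*$, $\eta_*$ and $\xi_*+\eta_*$, respectively. By \eqref{diag},
$$
\xi_*'(t)=\beta(\beta+1)(\beta+2)^2t^{-\beta-2}(1+O(t))\sim a\La,
$$
and the other two functions have derivatives of size $\La$. So each of the three families of intervals has bounded overlap. For smooth projections $P_n$ to such a family, $\|(\|P_nF\|_\sigma)_n\|_{\ell^\sigma}\ls\|F\|_\sigma$ when $2\le\sigma\le\infty$, by interpolation between the two endpoints. H\"older's inequality now sums the terms in $n$. There are $O(j)$ values of $\ell$, so \eqref{four} follows.

Thus (ii) holds at the four points above. It holds at $(\infty,2,2)$, by (i) with $\alpha=(\beta-1)/4$ if $\beta\ge1$ and by the trivial bound if $\beta<1$. (The amplitude $A_j$ depends on $\alpha$, but only its bump estimates were used.) The trivial bound also gives (ii) at the vertices of the triangle $1/p+1/q+1/r'=1$, where $\alpha_*=0$. The function $\alpha_*$ is affine on each of the cells into which this triangle is cut by the equations $\nu=1/2$ and $1/p=\nu/2$. The vertices of these cells are the eight points just listed. Multilinear Riesz--Thorin interpolation completes the proof. \qed

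\subsection{Proof of Theorem \ref{thm4}(iii)}
Let $\alpha=0$, $\beta=1$ and $\|f\|_\infty=1$. Denote the Hardy--Littlewood maximal operator by $\mathcal M$. The kernel of $T_j(f_{j,m},\cdot)$ is $O(a^{-2})$ and is supported within $4a^2$ of the diagonal. So $|S_{j,m}g|\ls\mathcal M(P_{j,m}g)$. For $m\ge1$, the Littlewood--Paley and Fefferman--Stein inequalities bound $\sum_jS_{j,m}$ on every $L^q$, $1<q<\infty$, uniformly in $m$. Interpolation with \eqref{high} gives a bound that is summable in $m$.

For $m=0$ we show that most intervals contribute little. Define
$$
\mathcal NF(y)=\sup_\eta\Big|a^{-1}\int F(y-t)e^{i(\phi(t)-\eta t^2)}A_j(t)\,dt\Big| .
$$
As in Stein and Wainger \cite{SW}, linearize the supremum and apply $TT^*$. The resulting phase in $z$ is $\phi(y-z)-\phi(y'-z)$ plus a quadratic polynomial. Its third derivative has size $a^{-5}|y-y'|$. By van der Corput's lemma the kernel is $O(a^{-1}(1+|y-y'|/a^2)^{-1/3})$, and this function of $y-y'$ has $L^4$ norm $O(a^{-1/2})$. Young's inequality gives $\|\mathcal NF\|_8\ls a^{-1/4}\|F\|_2$. By locality,
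\begin{equation}\label{max}
\int_Q(\mathcal NF)^8\ls a^2\|F\|_\infty^8\qquad\text{for intervals $Q$ of length $a$.}
\end{equation}

For a dyadic interval $I$ of length $a^2=4^{-j}$, let $\e_I$ be the $L^2$ operator norm of ${\bf 1}_IT_j(f_{j,0},\cdot)$. Replacing $f_{j,0}(x-t)$ by $f_{j,0}(y-t)$ in $T_j$ produces a convolution operator $\mathcal T_y$ of norm $\mathcal Nf_{j,0}(y)$. For $x\in I$,
$$
|T_j(f_{j,0},g)(x)|=|\mathcal T_xg(x)|\le\frac1{|I|}\int_I\big(|\mathcal T_yg(x)|+a^2|\p_y\mathcal T_yg(x)|\big)dy .
$$
Hence $\e_I$ is at most the average over $I$ of $\mathcal Nf_{j,0}+\mathcal N(a^2f_{j,0}')$. Bernstein's inequality gives $\|a^2f_{j,0}'\|_\infty\ls1$. By \eqref{max}, for every dyadic $Q$ with $|Q|\ge4^{-j}$,
$$\sum_{I\subset Q,\ |I|=4^{-j}}\e_I^8\ls1+2^j|Q|.$$

Fix $1<\sigma<\min\{q,q'\}$ and put $c=2/\sigma'$. H\"older's inequality gives
$$
\sum_{I\subset Q}\e_I^c|I|\ls|Q|\sum_{j\ge j_0,\ 4^{-j}\le|Q|}\big((4^j|Q|)^{-1}+2^{-j}\big)^{c/8}\ls|Q| .
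$$
This Carleson condition implies $\sum_I\e_I^c|I|\inf_IH\ls\int H$ for $H\ge0$. Now interpolate the $L^2$ bound $\e_I$ with the $L^1\to L^\infty$ bound $O(|I|^{-1})$. Since $|P_{j,0}g|\ls\mathcal Mg$, we obtain
$$
\Big|\int_I(S_{j,0}g)\,h\Big|\ls\e_I^c|I|\inf_I\big[\mathcal M((\mathcal Mg)^\sigma)\,\mathcal M(|h|^\sigma)\big]^{1/\sigma}.
$$
Summing over $I$ and $j$, and using the maximal theorem, we get the bound $C\|g\|_q\|h\|_{q'}$. This proves (iii). \qed

\section{Necessary Conditions}\label{nec}

Assume that $T_{\alpha,\beta}$ is bounded from $L^p\times L^q$ to $L^r$, with exponents as in Theorem \ref{thm2}. Below, $c$ is a small constant and $a\to0$.

\subsection{A degenerate point}
We show that
\begin{equation}\label{n1}
\alpha\le\frac{\beta-\mu}4+\frac\mu p\qquad\text{for }0\le\mu\le\beta_1 .
\end{equation}
Use the variables $x$ and $y=x-t$, and write $z=x-t^2$. For a real cubic polynomial $G$ let $\Phi(x,y)=\phi(t)+G(z)$. Then
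$$
\p_x\p_y\Phi=H(t,z):=-\phi''(t)+2G'(z)+2t(1-2t)G''(z).
$$
Choose $G$ so that at $z=-a^2$,
$$
G''=\frac{\phi'''(a)}{2(1-4a)},\qquad G'''=-\frac{G''}{a(1-2a)},\qquad G'=\frac{\phi''(a)}2-a(1-2a)G'' .
$$
Then $H$ and its gradient vanish at $(a,-a^2)$. Near this point the second derivatives of $H$ are $O(a^{-\beta-4})$.

Let $d=ca^{1+(\beta-\mu)/4}$ and $\delta=a^\mu d$. On the rectangle $|x|\le\delta$, $|y+a|\le d$, we have $|t-a|\le2d$ and $|z+a^2|\ls\delta$. So $|H|\ls a^{-\beta-4}d^2$ there, and
$$
|\Phi(x,y)-\Phi(0,y)-\Phi(x,-a)+\Phi(0,-a)|\ls a^{-\beta-4}d^3\delta=c^4 .
$$
Take
$$f(y)=\Theta\Big(\frac{y+a}d\Big)e^{-i\Phi(0,y)},\qquad g(z)=\Theta\Big(\frac{z+a^2}{C\delta}\Big)e^{iG(z)},$$
with $C$ large. Then $|T_{\alpha,\beta}(f,g)(x)|\gtrsim da^{-1-\alpha}$ for $|x|\le\delta$. Hence $da^{-1-\alpha}\delta^{1/r}\ls d^{1/p}\delta^{1/q}$, which gives \eqref{n1}.

\subsection{The case $\beta<1$, $p=\infty$}
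Here \eqref{n1} with $\mu=\beta$ forces $\alpha=0$. We exclude this value too. Let $b=a^{2/(1+\beta)}$, so that $a^2\ll b\ll a$. Let $0\le\chi\le1$ be smooth, supported in $[b,a]$ and equal to $1$ on $[2b,a/2]$. Take
$$
f(y)=\chi(-y)e^{-i\phi(y)},\qquad g(z)=\Theta(z/(10a^2)).
$$
If $|x|\le ca^2$ and $f(x-t)\ne0$, then $g(x-t^2)=1$ and
$$|\phi(t)-\phi(x-t)|\ls ca^2b^{-\beta-1}=c.$$
Therefore $|T_{0,\beta}(f,g)(x)|\gtrsim\log(a/b)$ for $|x|\le ca^2$. The operator norm from $L^\infty\times L^q$ to $L^q$ is then at least a constant times $\log(1/a)$, a contradiction.

For $\beta\ge1$ and $p=\infty$, \eqref{n1} with $\mu=1$ reads $\beta\ge4\alpha+1$. This completes the proofs of Theorems \ref{thm1} and \ref{thm3}.

\subsection{One concentrated function}
The operator $T_{\alpha,\beta}$ and its two transposes are integrals along the curves
$$(\gamma_1,\gamma_2)=(t,t^2),\qquad(t-t^2,-t^2),\qquad(t^2-t,-t).$$
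They map $L^p\times L^q\to L^r$, $L^p\times L^{r'}\to L^{q'}$ and $L^q\times L^{r'}\to L^{p'}$, respectively. In each case let $\eta=\phi'/(\gamma_1'-\gamma_2')$, and define $F,G$ by
$$F'(-\gamma_1(t))=\eta(t),\qquad G'(-\gamma_2(t))=-\eta(t),\qquad t\in I_a.$$
Both first derivatives of $\Phi=\phi(t)+F(x-\gamma_1(t))+G(x-\gamma_2(t))$ vanish on $x=0$.

For the first two curves, $|F''|+|G''|\ls a^{-\beta-3}$. We assume $\beta\ge1$ and put $\delta=ca^{(\beta+3)/2}\le ca^2$. For the third curve, $G''=-\eta'$ and $F''=\eta'+O(a^{-\beta-2})$, so $|\p_x^2\Phi|\ls a^{-\beta-2}$. We put $\delta=ca^{1+\beta/2}$. In all cases $\Phi$ varies by $O(c^2)$ on $|x|\le\delta$, $t\in[0.9a,1.2a]$.

As the first input, take $e^{iF}$ times a non-negative bump adapted to $-\gamma_1([a,1.1a])$. As the second, take $e^{iG}$ times a bump supported in $-\gamma_2(I_a)$ and equal to $1$ on $-\gamma_2([0.8a,1.3a])$. The output has modulus $\gtrsim a^{-\alpha}$ on $|x|\le\delta$. In the three cases we obtain
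$$
a^{-\alpha}\delta^{1/r}\ls a^{1/p+2/q},\qquad a^{-\alpha}\delta^{1/q'}\ls a^{1/p+2/r'},\qquad a^{-\alpha}\delta^{1/p'}\ls a^{1/p'} .
$$
That is,
\begin{equation}\label{n2}
\alpha\le\frac{\beta-1}2\min\Big\{\frac1r,\frac1{q'}\Big\}+\frac1p\quad(\beta\ge1),\qquad\qquad\alpha\le\frac\beta{2p'}\quad(\beta>0).
\end{equation}

If $p\le2$, then $\alpha_*=\beta/(2p')$, and \eqref{n2} gives $\alpha\le\alpha_*$. If $p>2$, then \eqref{n1} with $\mu=\beta_1$ and \eqref{n2} give $\alpha\le(\beta-\beta_1)\nu/2+\beta_1/p$. This bound equals $\alpha_*$ when $p\ge2/\nu$. Finally, when $\nu=1/2$, \eqref{n1} with $\mu=0$ supplies the other bound $\alpha\le\beta\nu/2$. This completes the proof of Theorem \ref{thm2}.

\end{document}
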